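\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{remks}[thm]{Remarks}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
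\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Fil}{{\rm fil}}
\newcommand{\rp}{{\rm RP}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Duality with modulus via weights]{Duality for Hodge--Witt sheaves with
modulus via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Krishna and Majumder have extended Kato's duality for the logarithmic Hodge--Witt
sheaves to modulus pairs on regular $F$-finite schemes. We give a short proof of their
theorem. Locally, their filtered de Rham--Witt complex is obtained from Deligne's
complex of integral forms on a torus by discarding the weights below a bound.
Opposite weights are dual finite groups, and this yields Ekedahl's duality with modulus.
Kato's duality with modulus then follows term by term, without induction on the
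length of the Witt vectors. None of the results used in the proof involves a modulus.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
In \cite{KM-2}, Krishna and Majumder proved versions of the duality theorems of
Ekedahl \cite{Ekedahl} and Kato \cite{Kato-1} in which de Rham--Witt forms with bounded
poles along a divisor are paired with forms having prescribed zeros. The purpose of this
paper is to give a simpler proof of their main theorem, the modulus version of Kato's
duality. The coherent duality is a step in our proof, so we state it first.

\subsection{The coherent duality}\label{sec:Intro-Ek}
Let $X$ be a connected, Noetherian, regular and $F$-finite $\F_p$-scheme of $p$-rank $d$.
Let $E \subset X$ be a simple normal crossing divisor and $j \colon U \hookrightarrow X$
its complement. For a divisor $D$ supported on $E$, let $\Fil_DW_m\Omega^\bullet_U$ be the
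filtered de Rham--Witt complex of \cite{KM-1} (cf. Definition~\ref{defn:fil}).
We fix $m \ge 1$ and $q \ge 0$, and put $q' = d-q$ and $D' = D+E$.

\begin{thm}\label{thm:Ek}
For every divisor $D$ supported on $E$, the wedge product induces an isomorphism
\[
\Fil_DW_m\Omega^q_U \xrightarrow{\cong}
\bR\sHom_{W_m\sO_X}(\Fil_{-D'}W_m\Omega^{q'}_U, W_m\Omega^d_X).
\]
\end{thm}

\begin{remk}
For varieties over a perfect field, this is \cite[Thm.~3.9]{KM-2}, and the case
$E = \emptyset$ is due to Ekedahl. If the variety is proper, the duality for cohomology
groups \cite[Thm.~1.1]{KM-2} follows by Grothendieck duality and Ekedahl's identification
of $W_m\Omega^d_X[d]$ with the relative dualizing complex.
\end{remk}

\subsection{The duality on the relatively perfect site}\label{sec:Intro-Kato}
An $X$-scheme is relatively perfect if its relative Frobenius is an isomorphism. These
schemes, with the \'etale topology, form Kato's site $X_\rp$. A quasi-coherent
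$W_m\sO_X$-module $M$ extends by pull-back to a sheaf $M^\rp$ on $X_\rp$.
Put $\Lambda_m = \Z/p^m$. Inside the derived category of $\Lambda_m$-modules on $X_\rp$,
the sheaves $M^\rp$ with $M$ a coherent $\sO_X$-module generate a strictly full
triangulated subcategory $D^c_m(X_\rp)$. Kato's dualizing functor is
\[
\D_{X,m} = \bR\sHom_{\Lambda_m}(-, W_m\Omega^{d,\rp}_{X,\log}).
\]

Suppose that $D' \ge 0$. Following \cite{KM-2}, we consider the complexes
\[
W_m\sF^{q,\rp}_{X|D} = \left[Z_1\Fil_DW_m\Omega^{q,\rp}_U \xrightarrow{1-C}
\Fil_DW_m\Omega^{q,\rp}_U\right],
\]
\[
W_m\sG^{q,\rp}_{X|-D'} = \left[\Fil_{-D'}W_m\Omega^{q,\rp}_U \xrightarrow{1-\ov{F}}
\frac{\Fil_{-D'}W_m\Omega^{q,\rp}_U}{dV^{m-1}(\Fil_{-D'}\Omega^{q-1,\rp}_U)}\right]
\]
in degrees $0$ and $1$, and the sheaf $W_m\Omega^{q,\rp}_{X|D',\log} = \Ker(1-\ov{F})$.
Here $Z_1$ denotes the kernel of $F^{m-1}d$, and the operators are characterized by
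$CF = R$ and $\ov{F}R = F$. We check in \S~\ref{sec:trunc} that they are well defined.
For $E = \emptyset$, the sheaf $\Ker(1-\ov{F})$ is the usual $W_m\Omega^{q,\rp}_{X,\log}$.
The main result is the following.

\begin{thm}\label{thm:Main}
Let $D$ be a divisor supported on $E$ with $D+E \ge 0$.
\begin{enumerate}
\item
Both $W_m\sF^{q,\rp}_{X|D}$ and $W_m\Omega^{q,\rp}_{X|D',\log}$ belong to $D^c_m(X_\rp)$.
\item
The wedge product induces canonical isomorphisms
\[
W_m\Omega^{q',\rp}_{X|D',\log} \xrightarrow{\cong} \D_{X,m}(W_m\sF^{q,\rp}_{X|D}), \qquad
W_m\sF^{q,\rp}_{X|D} \xrightarrow{\cong} \D_{X,m}(W_m\Omega^{q',\rp}_{X|D',\log}).
\]
\end{enumerate}
\end{thm}

For $D \ge 0$, this is \cite[Thm.~1.3, Thm.~6.6]{KM-2}, with the same duality maps.

\begin{remks}
(1) The proof in \cite{KM-2} is an induction on $m$. It starts from the structure theorem
for the filtered complex \cite[Thm.~6.19]{KM-1} and extends the calculus of the higher
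cycles $Z_n$ and boundaries $B_n$ to $X_\rp$. It then constructs a distinguished
triangle for each of the two complexes and checks that these are compatible with the
pairing. The case $m = 1$ uses the work of Jannsen--Saito--Zhao \cite{JSZ}. We need none
of these steps. Nor do we use Ekedahl's theorem or Kato's biduality theorem
\cite[Thm.~4.3]{Kato-1}.

(2) Earlier, Ren--R\"ulling \cite{RR} proved analogues of both theorems for a different
family of sheaves with modulus on smooth varieties over a perfect field. Their proof of
the coherent duality, like that of \cite{KM-2}, follows Ekedahl's d\'evissage through
$Z_n$ and $B_n$.

(3) Several ideas below are borrowed. The weight decomposition is due to Deligne and
Illusie \cite{Illusie}. A related presentation for power series rings, due to
Geisser--Hesselholt, is used to study the filtration in \cite{KM-1}. Comparing $W_m\sO_X$
with a smooth lifting is how Ekedahl constructs his trace map. The pairing of two-term
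complexes is Milne's \cite{Milne}, and it is analyzed term by term for $m=1$ in
\cite{JSZ} and \cite{KM-2}. The relation between coherent duality and $\D_{X,m}$ goes back
to Kato \cite{Kato-1}, \cite{Kato-2}; see Baudin--R\"ulling \cite[Thm.~B]{BR} for a general
version for crystals. We include a proof of the case we need. Our contribution is to
obtain the duality for all terms of both complexes, at every length $m$, from one
computation with weights.
\end{remks}

\subsection{Layout of the paper}
Apart from standard commutative and homological algebra, we use three published results.
They are relatively perfect base change for the de Rham--Witt complex
(Proposition~\ref{prop:BC}), the description of this complex by integral forms
(Theorem~\ref{thm:DI}), and Kato's computation of the dual of the additive group
(Theorem~\ref{thm:Ga}).

In \S~\ref{sec:FDR}, we show that $(X,E)$ is locally pulled back from a standard pair
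over $\F_p$, on which $\Fil_D$ is a truncation by weights. In \S~\ref{sec:Ek}, we prove
Theorem~\ref{thm:Ek} and a Frobenius twisted companion. Together, they say that the
terms of $W_m\sF$ and $W_m\sG$ are dual as coherent modules. We deduce
Theorem~\ref{thm:Main} in \S~\ref{sec:Kato}.

\subsection{Notation}
All schemes are separated $\F_p$-schemes. We write $E_i$ for the components of $E$ and
$\Div_E(X)$ for the group they generate. If $D = \sum n_iE_i$, then
$D/p = \sum \lfloor n_i/p \rfloor E_i$. The Frobenius endomorphism of $W_n\sO$ is
denoted by $\phi$, so that $F = R\phi = \phi R$ on Witt vectors. For a ring homomorphism
$\psi$, we write $\psi_*$ for restriction of scalars. The map
$\ov{p} \colon W_n\Omega^q \to W_{n+1}\Omega^q$ is characterized by $\ov{p}R = p$.
We abbreviate $\Lambda = \Lambda_m$ and $\omega = W_m\Omega^d_X$.

\section{Filtered de Rham--Witt and its weight decomposition}\label{sec:FDR}
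This section recalls the filtered complex and computes it in local coordinates.
The divisor $D = \sum n_iE_i \in \Div_E(X)$ is arbitrary.

\subsection{The filtered complex and base change}\label{sec:BC}
Let $W_m\Omega^\bullet_X(\log E)$ be the subalgebra of $j_*W_m\Omega^\bullet_U$ generated
by the image of $W_m\Omega^\bullet_X$ and the forms $\dlog[t_i]$, where $t_i$ is a local
equation of $E_i$.

\begin{defn}[\cite{KM-1}]\label{defn:fil}
The sheaf $\Fil_DW_m\sO_U$ consists of the sections $\sum_{s=0}^{m-1}V^s[a_s]$ of
$j_*W_m\sO_U$ with $a_s^{p^{m-1-s}} \in \sO_X(D)$ for all $s$. It is a
$W_m\sO_X$-submodule, by the homogeneity of the Witt polynomials. One sets
\[
\Fil_DW_m\Omega^q_U = \Fil_DW_m\sO_U \cdot W_m\Omega^q_X(\log E) +
d(\Fil_DW_m\sO_U) \cdot W_m\Omega^{q-1}_X(\log E).
\]
\end{defn}

We shall use the shorthand
\begin{align*}
M^q_D &= \Fil_DW_m\Omega^q_U, &
Z^q_D &= \Ker(F^{m-1}d \colon M^q_D \to j_*\Omega^{q+1}_U), \\
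B^q_D &= dV^{m-1}(\Fil_D\Omega^{q-1}_U), & Q^q_D &= M^q_D/B^q_D.
\end{align*}
The inclusion $B^q_D \subset M^q_D$ is part of Corollary~\ref{cor:FR}.
Our first input is the following.

\begin{prop}[{\cite[Prop.~5.2]{Kato-1}, \cite[Prop.~2.17, 2.18]{Shiho}}]\label{prop:BC}
Let $A \to A'$ be relatively perfect, with $A$ Noetherian, regular and $F$-finite.
\begin{enumerate}
\item
The map $W_n(A) \to W_n(A')$ is flat.
\item
If $\psi \colon W_n \to W_s$ is a composite of copies of $R$ and $\phi$, then
$a' \otimes a \mapsto \psi(a')a$ is an isomorphism
$W_n(A') \otimes_{W_n(A)} \psi_*W_s(A) \cong W_s(A')$.
\item
The map $W_n(A') \otimes_{W_n(A)} W_n\Omega^q_A \to W_n\Omega^q_{A'}$ is bijective.
\end{enumerate}
\end{prop}

Thus $M \mapsto M^\rp$ is exact on quasi-coherent modules, $(\psi_*M)^\rp = M^\rp$ as
abelian sheaves, and the sections of $(j_*W_n\Omega^q_U)^\rp$ over $X'$ are the
de Rham--Witt forms on $U' = U \times_X X'$. The identities $dF = pFd$ and
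$V(F(a)x) = aV(x)$ show that the operators
\begin{equation}\label{eqn:linear}
\begin{aligned}
R &\colon W_{m+1}\Omega^q \to R_*W_m\Omega^q, & \qquad
F^{m-1}d &\colon F_*W_m\Omega^q \to F^m_*\Omega^{q+1}, \\
F &\colon W_{m+1}\Omega^q \to F_*W_m\Omega^q, & \qquad
dV^{m-1} &\colon F^m_*\Omega^{q-1} \to F_*W_m\Omega^q
\end{aligned}
\end{equation}
are $W_{m+1}\sO$-linear on any $\F_p$-scheme. On $U'$, they are therefore the linear
extensions of the operators on $U$, and the kernels and images of their restrictions to
quasi-coherent submodules commute with $(-)^\rp$. Since $F = \phi R$, we may regard
$Z^q_D$, $B^q_D$ and $Q^q_D$ as subquotients of the $W_m\sO_X$-module $\phi_*M^q_D$, and we
always do so. Their extensions to $X_\rp$ are then given on each $X'$ by the same formulas
as on $X$. In particular, they are the sheaves which occur in \S~\ref{sec:Intro-Kato}.

\subsection{Reduction to a standard pair}\label{sec:std}
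For $0 \le r \le d$, put
\[
A = \F_p[t_1, \ldots, t_r, t_{r+1}^{\pm 1}, \ldots, t_d^{\pm 1}], \qquad
P = \F_p[t_1^{\pm 1}, \ldots, t_d^{\pm 1}].
\]
We call $Y = \Spec(A)$, with the divisor $t_1 \cdots t_r = 0$, a \emph{standard pair}.
The complement of the divisor is the torus $\Spec(P)$.

\begin{lem}\label{lem:chart}
Every point of $X$ has an affine neighborhood $\Spec(A')$ with a relatively perfect map
$A \to A'$, for some $r$, such that the components of $E$ on $\Spec(A')$ are the divisors
of $t_1, \ldots, t_r$. On any such open set, the following hold.
\begin{enumerate}
\item
As a module over $W_m\Omega^\bullet_X(\log E)$, the sheaf $M^\bullet_D$ is generated by the
elements
\begin{equation}\label{eqn:gen}
V^s[t^a] \qquad (0 \le s < m, \ a \in \Z^d, \ p^{m-1-s}a_i \ge -n_i \text{ for } i \le r)
\end{equation}
and their differentials. Finitely many of these suffice.
\item
$M^q_D$ is the coherent sheaf attached to
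$W_m(A') \otimes_{W_m(A)} \Fil_DW_m\Omega^q_P$.
\end{enumerate}
\end{lem}
\begin{proof}
At the given point $x$, choose regular parameters $t_1, \ldots, t_N$ of which the first $r$
define the components of $E$ through $x$. Append lifts $t_{N+1}, t_{N+2}, \ldots$ of a
$p$-basis of the residue field $k(x)$. The monomials in the $t_i$ with exponents in
$[0,p-1]$ form a basis of $\sO_{X,x}/(t_1^p, \ldots, t_N^p)$ over $k(x)^p$. Since
$\phi_*\sO_X$ is locally free of rank $p^d$ by Kunz's theorem, there are $d$ elements
$t_i$, and these monomials form a basis of $\phi_*\sO_X$ near $x$. This remains true after
replacing $t_i$ by the unit $1+t_i$ for $r < i \le N$. The same monomials form a basis of
$\phi_*A$. Hence $A \to A'$ is relatively perfect for a small enough neighborhood.

Filter $\Fil_DW_m\sO_U$ by its intersections with the images of the $V^s$. The $s$-th
graded piece is $\{f : f^{p^{m-1-s}} \in \sO_X(D)\}$. This is a fractional ideal generated
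by a monomial, and $A'$ acts on it through $p^s$-th powers. As $A'$ is spanned by finitely
many monomials over $A'^{p^s}$, finitely many of the elements \eqref{eqn:gen} generate
$\Fil_DW_m\sO_U$. The Leibniz rule now gives (1).

The generators in (1) are the same for $A$ and $A'$. By Proposition~\ref{prop:BC}(3), the
forms with log poles over $A'$ are spanned over $W_m(A')$ by those over $A$. So the tensor
product in (2) maps onto the sections of $M^q_D$. This map is injective by
Proposition~\ref{prop:BC}(1) and (3).
\end{proof}

\subsection{Integral forms}\label{sec:forms}
Let $L$ be the exterior algebra over $\Z_p$ on the symbols $e_i = \dlog t_i$, where
$1 \le i \le d$. A \emph{weight} is an element $k \in \Z[1/p]^d$, which we also view as
the $1$-form $\sum k_ie_i \in L[1/p]$. Deligne's algebra of integral forms is
\[
\sI = \bigoplus_k \sI(k), \qquad \sI(k) = \{t^k\eta : \eta \in L, \ k \wedge \eta \in L\},
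\]
with $d(t^k\eta) = t^k\,k \wedge \eta$, $F(t^k\eta) = t^{pk}\eta$ and
$V(t^k\eta) = p\,t^{k/p}\eta$. Let $\sI_A \subset \sI$ be spanned by the $t^k\eta$ such
that, for each $i \le r$, either $k_i > 0$, or $k_i = 0$ and $e_i$ does not occur in $\eta$.
Our second input is the following theorem of Deligne and Illusie.

\begin{thm}[{\cite[I.2, Thm.~2.5, 2.17]{Illusie}}]\label{thm:DI}
There are isomorphisms of differential graded algebras
\[
W_m\Omega^\bullet_P \cong \sI/(V^m\sI + dV^m\sI), \qquad
W_m\Omega^\bullet_A \cong \sI_A/(V^m\sI_A + dV^m\sI_A)
\]
which send $[t_i]$ to $t_i$ and commute with $R$, $F$ and $V$.
\end{thm}

In particular, $W_m\Omega^\bullet_P$ is graded by weights. So are its subgroups
$Z^q = \Ker(F^{m-1}d)$ and $B^q = dV^{m-1}\Omega^{q-1}_P$ of forms of degree $q$.
We denote the part of weight $k$ by the suffix $(k)$. Let $u = u(k) \ge 0$ be the least
integer such that $\kappa = p^uk \in \Z^d$, and put $x_k = V^u(t^\kappa) = p^ut^k$.

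\begin{lem}\label{lem:weight}
The following hold on the torus.
\begin{enumerate}
\item
$\sI(k) = x_kL + dx_k \wedge L$, and $W_m\Omega^\bullet_P(k) = 0$ unless
$p^{m-1}k \in \Z^d$.
\item
The map $F \colon W_{m+1}\Omega^q_P \to W_m\Omega^q_P$ has image $Z^q$, and
$\Ker(F) \subset \Ker(R)$.
\item
The wedge product gives perfect pairings of finite $\Lambda$-modules
\[
W_m\Omega^q_P(k) \times W_m\Omega^{q'}_P(-k) \to \Lambda, \qquad
Z^q(k) \times (W_m\Omega^{q'}_P/B^{q'})(-k) \to \Lambda,
\]
where $\Lambda$ is identified with $W_m\Omega^d_P(0) = \Lambda\, e_1 \wedge \cdots \wedge e_d$.
\end{enumerate}
\end{lem}
\begin{proof}
If $u = 0$, then $\sI(k) = t^kL$. If $u > 0$, then $\kappa$ belongs to a basis of $\Z_p^d$.
Let $L'$ be the exterior algebra on the other $d-1$ basis vectors. Then
$L = L' \oplus \kappa \wedge L'$ and
\begin{equation}\label{eqn:split}
\sI(\pm k) = t^{\pm k}(p^uL' \oplus \kappa \wedge L').
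\end{equation}
This gives the formula in (1). It shows that $\sI(k) \subset V^u\sI + dV^u\sI$, whence the
vanishing for $u \ge m$. For $u \le m$, the weight $p^mk$ is integral, so that
\begin{equation}\label{eqn:rel}
(V^m\sI + dV^m\sI)(k) = t^k(p^mL + p^mk \wedge L).
\end{equation}

For (2), let $t^k\eta \in \sI(k)$ with $u < m$. The form
$F^{m-1}d(t^k\eta) = t^{p^{m-1}k}\,k \wedge \eta$ vanishes in $\Omega^\bullet_P$ if and only
if $k \wedge \eta \in pL$. This says that $t^{k/p}\eta \in \sI$, that is,
$t^k\eta \in F\sI$. Next, suppose that $u \le m$ and that $F(t^k\eta)$ vanishes in
$W_m\Omega^\bullet_P$. Then $\eta \in p^mL + p^{m+1}k \wedge L$ by \eqref{eqn:rel} for
$pk$. So $t^k\eta$ vanishes in $W_m\Omega^\bullet_P$ by \eqref{eqn:rel} for $k$.

For (3), we may assume that $u < m$. If $u = 0$, the first pairing is the wedge pairing on
$L/p^m$, which is perfect. If $u > 0$, then \eqref{eqn:split} and \eqref{eqn:rel} give
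\[
W_m\Omega^\bullet_P(\pm k) \cong (p^uL'/p^mL') \ \oplus \ \kappa \wedge (L'/p^{m-u}L').
\]
Each summand is orthogonal to the corresponding summand of opposite weight, because $L'$
vanishes in degree $d$ and $\kappa \wedge \kappa = 0$. Up to sign, each cross pairing is
the tensor product of the unimodular wedge pairing on $L'$ with the perfect pairing
$p^u\Z/p^m\Z \times \Z/p^{m-u} \to \Z/p^m$. Hence the first pairing is perfect.

Finally, let $x \in W_m\Omega^q_P(k)$ and $y \in \Omega^{q'-1}_P(-p^{m-1}k)$. Since $d$
vanishes in weight zero,
\[
x \wedge dV^{m-1}y = \pm\, dx \wedge V^{m-1}y = \pm\, V^{m-1}(F^{m-1}dx \wedge y).
\]
On $\Omega^d_P(0)$, the map $V^{m-1}$ is the injection $p^{m-1} \colon \Z/p \to \Lambda$.
By the first pairing at length one, the right side vanishes for all $y$ exactly when
$F^{m-1}dx = 0$. So $Z^q(k)$ is the annihilator of $B^{q'}(-k)$, and the second pairing is
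perfect too.
\end{proof}

\subsection{The filtration as a truncation}\label{sec:trunc}
We can now describe $\Fil_D$ completely.

\begin{prop}\label{prop:trunc}
On a standard pair, $M^q_D$ is the sum of the groups $W_m\Omega^q_P(k)$ with
\begin{equation}\label{eqn:bound}
p^{m-1}k_i \ge -n_i \quad \text{for all } i \le r.
\end{equation}
Likewise, $Z^q_D$ and $B^q_D$ are the parts of $Z^q$ and $B^q$ in these weights.
Moreover, $\omega = M^d_{-E}$.
\end{prop}
\begin{proof}
The generators \eqref{eqn:gen} and their differentials have weights $a/p^s$ satisfying
\eqref{eqn:bound}. The forms with log poles have weights with $k_i \ge 0$ for $i \le r$.
This proves one inclusion. Conversely, if $u(k) < m$ and $k$ satisfies \eqref{eqn:bound},
then $x_k$ is one of the elements \eqref{eqn:gen}. So $W_m\Omega^q_P(k) \subset M^q_D$ by
Lemma~\ref{lem:weight}(1).

Attach the vector $p^{n-1}k$ to a form of length $n$ and weight $k$. This vector is
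unchanged by $F$, $V$ and $d$, and \eqref{eqn:bound} is a condition on it alone. Hence
passing to $\Fil_D$ commutes with taking kernels and images of composites of $F$, $V$ and
$d$. This gives the claim for $Z^q_D$ and $B^q_D$.

In the weights with $k_1, \ldots, k_r > 0$, the algebras $\sI_A$ and $\sI$ agree, and no
other weight occurs in $\sI_A$ in degree $d$. For $p^{m-1}k \in \Z^d$, the inequality
$k_i > 0$ means $p^{m-1}k_i \ge 1$. Thus $\omega = M^d_{-E}$.
\end{proof}

\begin{cor}\label{cor:FR}
The following hold on $X$ and on $X_\rp$.
\begin{enumerate}
\item
$M^q_D \wedge M^{q'}_{-D'} \subset M^d_{-E} = \omega$.
\item
There are surjections
$Z^q_D \xleftarrow{\ F\ } \Fil_DW_{m+1}\Omega^q_U \xrightarrow{\ R\ } M^q_{D/p}$.
They satisfy $\Ker(F) \subset \Ker(R)$ and $F(\Ker(R)) = B^q_D$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma~\ref{lem:chart} and \eqref{eqn:linear}, it is enough to treat the modules of
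global sections on a standard pair. Item (1) holds because weights add. The surjectivity
of $F$ and the inclusion of kernels follow by truncating Lemma~\ref{lem:weight}(2).
The map $R$ is onto in each weight, and for $p^{m-1}k \in \Z^d$ the inequality
$p^mk_i \ge -n_i$ is equivalent to $p^{m-1}k_i \ge -\lfloor n_i/p \rfloor$. So its image is
$M^q_{D/p}$. On the torus, $\Ker(R) = V^m\Omega^q_P + dV^m\Omega^{q-1}_P$ by
Theorem~\ref{thm:DI}. Since $FV = p$ and $FdV = d$, this is mapped onto $B^q$ by $F$.
Truncation gives the last assertion.
\end{proof}

It follows that the rules $CF = R$ and $\ov{F}R = F$ define mutually inverse isomorphisms
\begin{equation}\label{eqn:Cartier}
C \colon Z^q_D/B^q_D \to M^q_{D/p}, \qquad \ov{F} \colon M^q_{D/p} \to Z^q_D/B^q_D
\end{equation}
on $X$ and on $X_\rp$. They satisfy $C(\phi(a)z) = aC(z)$ and
$\ov{F}(ax) = \phi(a)\ov{F}(x)$ for $a \in W_m\sO$. On a standard pair, $C$ divides
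weights by $p$. As $Z^d_{-E} = \omega$ and $(-E)/p = -E$, we get in particular the usual
Cartier operator $C \colon \omega \to \omega$. If $D' \ge 0$, then $D/p \le D$ and
$-D' \le (-D')/p$, so the two complexes of \S~\ref{sec:Intro-Kato} are well defined.

\section{Ekedahl's duality via weights}\label{sec:Ek}
The divisor $D \in \Div_E(X)$ remains arbitrary in this section. We call a bilinear pairing
$M \times N \to \omega$ of coherent $W_m\sO_X$-modules \emph{perfect} if it induces
isomorphisms
\[
M \xrightarrow{\cong} \bR\sHom_{W_m\sO_X}(N, \omega), \qquad
N \xrightarrow{\cong} \bR\sHom_{W_m\sO_X}(M, \omega).
\]
Part (a) of the next result is Theorem~\ref{thm:Ek}.

\begin{thm}\label{thm:perfect}
The following pairings are perfect.
\begin{enumerate}
\item[(a)]
$M^q_D \times M^{q'}_{-D'} \to \omega$, given by $(x,y) \mapsto x \wedge y$.
\item[(b)]
$Z^q_D \times Q^{q'}_{-D'} \to \omega$, given by $(x,y) \mapsto C(x \wedge y)$.
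\item[(c)]
$\sO_X \times \Omega^d_X \to \omega$, given by $(x,y) \mapsto \ov{p}^{\,m-1}(xy)$.
\end{enumerate}
\end{thm}
\begin{proof}
The pairing (b) is well defined: writing $x = F\wt{x}$, we have
\[
C(x \wedge dV^{m-1}w) = CF(\wt{x} \wedge dV^mw) = R(\wt{x} \wedge dV^mw) = 0
\]
for $w \in \Fil_{-D'}\Omega^{q'-1}_U$. It is bilinear since $W_m\sO_X$ acts on both factors
through $\phi$. Perfectness is local and is preserved by flat base change. By
Lemma~\ref{lem:chart}, we may therefore work with $W_m(A)$-modules on a standard pair.

The elements of integral weight in $W_m(A)$ form the subring
\[
S = \Lambda[t_1, \ldots, t_r, t_{r+1}^{\pm 1}, \ldots, t_d^{\pm 1}].
\]
Those in $\omega$ form the free $S$-module on $\theta = t^{\one}e_1 \wedge \cdots \wedge e_d$,
where $\one = (1, \ldots, 1)$. Let $\tau \colon \omega \to S$ be the $S$-linear map which
sends $\theta$ to $1$ and kills the non-integral weights. Let
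$\beta \colon M \times N \to \omega$ be one of the three pairings.

\medskip
\emph{Step 1. The pairing $\tau\beta$ is the $S$-linear extension of a perfect pairing
$M_0 \times N_0 \to \Lambda$ of finite $\Lambda$-modules.}

In case (c), take $M_0 = \F_p$ and $N_0 = \F_p\, dt_1 \wedge \cdots \wedge dt_d$; the two
generators pair to $p^{m-1}$. Put $h = 1$ in case (a) and $h = p$ in case (b). Then
$t_i \in S$ acts on $M$ and $N$ as multiplication by $t_i^h$. On the torus, this
multiplication is bijective on $W_m\Omega^\bullet_P$, and also on $Z^\bullet$ and
$B^\bullet$ when $h = p$. It raises the $i$-th coordinate of the weight by $h$.

Put $c_i = n_i/p^{m-1}$ for $i \le r$ and $c_i = 0$ for $i > r$. By
Proposition~\ref{prop:trunc}, the modules $M$ and $N$ are obtained from their counterparts
on the torus by keeping the weights with $k_i \ge -c_i$ and with $k_i > c_i$, respectively,
for all $i \le r$. Consider the finite box
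\[
\Pi = \{k \in p^{1-m}\Z^d : -c_i \le k_i < h - c_i \text{ for } 1 \le i \le d\}.
\]
Its reflection $h\one - \Pi$ is given by $c_i < k_i \le c_i + h$. The translates of these
two boxes under the monomials of $S$ partition the two sets of weights. Therefore
\[
M = S \otimes_\Lambda M_0, \quad N = S \otimes_\Lambda N_0, \quad \text{where} \quad
M_0 = \bigoplus_{k \in \Pi} M(k), \quad N_0 = \bigoplus_{l \in \Pi} N(h\one - l).
\]
For $k, l \in \Pi$, the values of $\beta$ on $M(k) \times N(h\one - l)$ have weight
$\one + (k-l)/h$. As $|k_i - l_i| < h$, this is integral only when $k = l$. So $\tau\beta$
is block diagonal on $M_0 \times N_0$. After dividing the second variable by $t^{h\one}$,
each diagonal block is one of the pairings of Lemma~\ref{lem:weight}(3). In case (b) we use
here that $C(t^{p\one}e_1 \wedge \cdots \wedge e_d) = \theta$. This proves Step~1.

\medskip
\emph{Step 2. Passage from $S$ to $W_m(A)$.}

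Since $S$ is free over $\Lambda = \Z/p^m$, it is both flat and injective over $\Lambda$.
By Step~1, the pairing $\tau\beta$ thus induces an isomorphism
\begin{equation}\label{eqn:S-dual}
N = \Hom_\Lambda(M_0, S) = \bR\Hom_\Lambda(M_0, S) \xrightarrow{\cong} \bR\Hom_S(M,S).
\end{equation}
In case (a) with $q = 0$ and $D = 0$, this reads $\omega \cong \bR\Hom_S(W_m(A), S)$, and
evaluation at $1$ corresponds to $\tau$. By adjunction, composition with $\tau$ is an
isomorphism
\[
\bR\Hom_{W_m(A)}(T, \omega) \xrightarrow{\cong} \bR\Hom_S(T, S)
\]
for every $W_m(A)$-module $T$. Taking $T = M$ and comparing with \eqref{eqn:S-dual}, we
find that $\beta$ induces an isomorphism $N \cong \bR\Hom_{W_m(A)}(M, \omega)$. The same
argument applies with $M$ and $N$ interchanged.
\end{proof}

\section{Kato's duality with modulus}\label{sec:Kato}
We now assume that $D' \ge 0$ and deduce Theorem~\ref{thm:Main} from
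Theorem~\ref{thm:perfect}. If $\Spec(A') \to Y$ is as in Lemma~\ref{lem:chart}, then
$\Spec(A')_\rp$ is the localization of $Y_\rp$ at the object $\Spec(A')$. By that lemma and
\S~\ref{sec:BC}, all our sheaves, operators and products on $\Spec(A')_\rp$ are the
restrictions of those on $Y_\rp$. Restriction is exact and commutes with $\bR\sHom$.
Local assertions about these objects may therefore be checked on a standard pair.

\subsection{A resolution of the logarithmic sheaf}

\begin{lem}\label{lem:AS}
The map $1-\ov{F} \colon M^{q,\rp}_{-D'} \to Q^{q,\rp}_{-D'}$ is surjective. Hence the
inclusion $W_m\Omega^{q,\rp}_{X|D',\log} \to W_m\sG^{q,\rp}_{X|-D'}$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
We work on a standard pair. Over a relatively perfect $A$-algebra $A'$, a section of the
target is a sum of classes of forms $a\,t^k\eta$. Here $a \in W_m(A')$,
$t^k\eta \in \sI(k)$, and $p^{m-1}k_i \ge n_i + 1 \ge 0$ for $i \le r$. The weight $pk$
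satisfies the same inequalities, and
\[
\ov{F}(a\,t^k\eta) = \phi(a)\,t^{pk}\eta.
\]
Modulo the image of $1-\ov{F}$, we may thus replace $(a,k)$ by $(\phi(a), pk)$. Repeating
this, we may assume that $k$ is integral. Then $f = t^{(p-1)k}$ lies in $A$, and
\[
(1-\ov{F})(b\,t^k\eta) = (b - [f]\phi(b))\,t^k\eta.
\]
It remains to solve $b - [f]\phi(b) = a$ \'etale locally. Solving for the Witt components
of $b$ in turn leads to equations $b_s - f^{p^s}b_s^p = g_s$, where $g_s$ depends only on
$a$, $f$ and the earlier components. Such an equation has derivative $1$ and has a root at
every geometric point. It therefore defines an \'etale covering.
\end{proof}

Write $\nu_m = W_m\Omega^{d,\rp}_{X,\log}$. For $E = \emptyset$ and $q = d$, the isomorphism
$C$ of \eqref{eqn:Cartier} turns $1-\ov{F}$ into $C-1$. The lemma thus recovers the
classical quasi-isomorphism
\[
\nu_m \xrightarrow{\simeq} \sH_m := [\omega^\rp \xrightarrow{1-C} \omega^\rp].
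\]
We use it to identify $\D_{X,m}$ with $\bR\sHom_\Lambda(-, \sH_m)$. Let
$\partial_m \colon \omega^\rp \to \sH_m[1]$ be the inclusion of the second term.

\subsection{The dual of a coherent module}
Our last input concerns only the sheaf $\sO^\rp$.

\begin{thm}[{Kato, \cite[Thm.~3.2(ii), (4.2.4)]{Kato-1}}]\label{thm:Ga}
Let $Y$ be smooth of pure dimension $d$ over $\F_p$. Then the maps
\[
\Omega^{d,\rp}_Y \longrightarrow \bR\sHom_{\Lambda_1}(\sO^\rp_Y, \nu_1)[1]
\longrightarrow \bR\sHom_{\Lambda_m}(\sO^\rp_Y, \nu_m)[1]
\]
are isomorphisms. The first is induced by multiplication followed by $\partial_1$, and the
second by $\ov{p}^{\,m-1} \colon \nu_1 \to \nu_m$.
\end{thm}

\begin{prop}\label{prop:compare}
Let $M \times N \to \omega$ be a perfect pairing on a standard pair $Y$. Its extension to
$Y_\rp$, followed by $\partial_m$, induces an isomorphism
$N^\rp \xrightarrow{\cong} \D_{Y,m}(M^\rp)[1]$.
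\end{prop}
\begin{proof}
Choose an injective resolution $\omega \to J$ of $W_m(A)$-modules and a bounded below
injective resolution $\sH_m[1] \to \sK$ of sheaves of $\Lambda$-modules on $Y_\rp$.
The map $\omega^\rp \to J^\rp$ is an injective quasi-isomorphism, so $\partial_m$ extends
to a map of complexes $J^\rp \to \sK$. For a finite $W_m(A)$-module $T$, we obtain a
natural map
\[
\gamma_T \colon \Hom_{W_m(A)}(T, J)^\rp \to \sHom_\Lambda(T^\rp, J^\rp) \to
\sHom_\Lambda(T^\rp, \sK).
\]
By perfectness, $N \to \Hom_{W_m(A)}(M, J)$ is a quasi-isomorphism. Hence the proposition
holds for a given perfect pairing if and only if $\gamma_M$ is a quasi-isomorphism.
We show that $\gamma_T$ is one for every $T$.

On integral forms, $C$ is $F^{-1}$ and $\ov{p}$ is multiplication by $p$. So they commute,
and $\ov{p}^{\,m-1}$ defines a map $\sH_1 \to \sH_m$ compatible with $\partial_1$ and
$\partial_m$. Theorem~\ref{thm:Ga} therefore says that the proposition holds for the
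pairing (c) of Theorem~\ref{thm:perfect}. Thus $\gamma_A$ is a quasi-isomorphism, and so is
$\gamma_T$ for any finite projective $A$-module $T$.

The source and target of $\gamma_T$ are exact functors of $T$. So if $\gamma$ is a
quasi-isomorphism for two terms of a short exact sequence, it is one for the third.
Every finite $A$-module has a finite resolution by finite projective $A$-modules, as $A$
is regular. Every finite $W_m(A)$-module is a successive extension of finite $A$-modules,
as the kernel of $W_m(A) \to A$ is nilpotent. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
Let $Z$, $M$, $N$ and $Q$ be the extensions to $X_\rp$ of $Z^q_D$, $M^q_D$, $M^{q'}_{-D'}$
and $Q^{q'}_{-D'}$. The complexes to be compared are
\[
\sF = W_m\sF^{q,\rp}_{X|D} = [Z \xrightarrow{1-C} M], \qquad
\sG = W_m\sG^{q',\rp}_{X|-D'} = [N \xrightarrow{1-\ov{F}} Q].
\]
By Lemma~\ref{lem:AS}, we may replace $W_m\Omega^{q',\rp}_{X|D',\log}$ by $\sG$.

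Each of the four terms comes from a coherent $W_m\sO_X$-module. The powers of the kernel
of $W_m\sO_X \to \sO_X$ give such a module a finite filtration whose quotients are coherent
$\sO_X$-modules. Hence $\sF$ and $\sG$ lie in $D^c_m(X_\rp)$. This applies to forms of every
degree and proves (1).

For (2), we use Milne's pairing $\sF \otimes \sG \to \sH_m$, as in \cite[\S~5.3]{KM-2}.
It is the wedge product on $Z \otimes N$ and on $M \otimes N$, it is
$z \otimes y \mapsto -C(z \wedge y)$ on $Z \otimes Q$, and it is zero on $M \otimes Q$.
To be a map of complexes, it must satisfy
\[
(1-C)(z \wedge y) = (1-C)(z) \wedge y - C\bigl(z \wedge (1-\ov{F})y\bigr)
\qquad (z \in Z, \ y \in N).
\]
This amounts to $C(z \wedge \ov{F}y) = C(z) \wedge y$. By Corollary~\ref{cor:FR}, we can
locally write $z = F\wt{z}$ and $y = R\wt{y}$ with $\wt{z}$ in $\Fil_D$ and $\wt{y}$ in
$\Fil_{-D'}$. Both sides are then equal to $R(\wt{z} \wedge \wt{y})$.

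We thus have canonical maps $\Psi \colon \sG \to \D_{X,m}(\sF)$ and
$\Phi \colon \sF \to \D_{X,m}(\sG)$. To see that they are isomorphisms, we may assume that
$(X,E)$ is a standard pair. Choose an injective resolution $\sH_m \to \sK'$. The
subcomplexes $M[-1] \subset \sF$ and $Q[-1] \subset \sG$ pair to zero. So there is a
commutative diagram of complexes with exact rows
\[
\xymatrix@C1.4pc{
0 \ar[r] & Q[-1] \ar[r] \ar[d] & \sG \ar[r] \ar[d]^-{\Psi} & N \ar[r] \ar[d] & 0 \\
0 \ar[r] & \sHom^\bullet_\Lambda(Z, \sK') \ar[r] & \sHom^\bullet_\Lambda(\sF, \sK') \ar[r] &
\sHom^\bullet_\Lambda(M[-1], \sK') \ar[r] & 0.}
\]
Up to sign and shift, the right and left vertical arrows are the maps which
Proposition~\ref{prop:compare} attaches to the pairings (a) and (b) of
Theorem~\ref{thm:perfect}. They are quasi-isomorphisms, and hence so is $\Psi$.
Interchanging $\sF$ and $\sG$ gives a similar diagram for $\Phi$, with outer arrows
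$M[-1] \to \D_{X,m}(N)$ and $Z \to \D_{X,m}(Q)[1]$. These are quasi-isomorphisms by the same
proposition, since perfectness is a symmetric condition. This proves (2). \qed

\end{document}
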